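\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\se}{\omega_{\mathrm{se}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the Automatic Boundedness of the $H^\infty$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Haase's axiomatic theory, a calculus is called bounded when its values are bounded operators; no continuity is required. We ask whether this algebraic notion, applied to $H^\infty$ of a sector, detects the operators with a bounded $H^\infty$-calculus in McIntosh's sense. The answer is independent of ZFC, provided the Proper Forcing Axiom (PFA) is consistent.

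In the first part we assume PFA and consider closed injective operators with dense domain and range on separable Banach spaces. If the resolvent extends to any algebra homomorphism on $H^\infty$, then the operator is sectorial and has a bounded $H^\infty$-calculus, which agrees with the homomorphism up to smoothing operators. In the second part we use the Continuum Hypothesis to construct a counterexample on Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

A bounded $H^\infty$-calculus, as introduced by McIntosh \cite{McI}, is defined by two estimates. The first is sectoriality, which allows one to define $f(A)$ by a Cauchy integral. The second is $\|f(A)\|\le C\|f\|_\infty$. The axiomatization proposed by Haase \cite{Haa20} contains no estimates at all. There, a bounded calculus is simply an algebra homomorphism into $\BL(X)$. A natural test of these axioms is whether they recover McIntosh's class of operators.

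Let $0<\omega<\pi$, let $S_\omega=\{z\neq0:|\arg z|<\omega\}$, and let $A$ be a closed operator with $-1\in\varrho(A)$. An \textbf{algebraic $H^\infty(S_\omega)$-calculus} for $A$ is a unital algebra homomorphism
\[
\Phi:H^\infty(S_\omega)\to\BL(X)\quad\text{with}\quad\Phi\bigl((1+z)^{-1}\bigr)=(1+A)^{-1}.
\]
By \cite[Theorem 2.1]{Haa20}, such a map arises from every calculus in Haase's sense that sends $z$ to $A$ and all of $H^\infty(S_\omega)$ to bounded operators. We reserve the term \emph{bounded $H^\infty(S_\omega)$-calculus} for McIntosh's notion.

The uniqueness theorems of the subject, as in \cite[Section 5.3]{HaaFC} and \cite{BGT}, concern continuous homomorphisms and give no information here. Nor can one hope to prove $\Phi(f)=f(A)$, since even the Dunford calculus of a bounded operator can have discontinuous competitors \cite{Dal73,Tho}. The question is whether the mere \emph{existence} of $\Phi$ forces the two estimates. Our first result says that consistently it does.

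\begin{thm}\label{t.pfa}
Assume {\rm PFA}. Let $A$ be a closed injective operator with dense domain and range on a separable Banach space $X$, and let $\Phi$ be an algebraic $H^\infty(S_\omega)$-calculus for $A$. Then the following hold.
\begin{enumerate}
\item[a)] $A$ is sectorial of angle $\se(A)\le\omega$.
\item[b)] $A$ has a bounded $H^\infty(S_{\omega'})$-calculus for every $\omega'\in(\omega,\pi)$, and also for $\omega'=\omega$ if $\se(A)<\omega$.
\item[c)] For these $\omega'$ and all $f\in H^\infty(S_{\omega'})$, the operator $\Phi(f)-f(A)$ maps $X$ into $\bigcap_n\operatorname{dom}(A^n)\cap\operatorname{ran}(A^n)$.
\end{enumerate}
\end{thm}

With $\omega<\pi/2$ this is a generation theorem whose hypothesis involves no estimate: $-A$ generates a bounded holomorphic semigroup. Our second result shows that some additional axiom is needed.

\begin{thm}\label{t.ch}
Assume the Continuum Hypothesis {\rm(CH)}. There is an invertible sectorial operator of angle $0$ on a separable Hilbert space that has an algebraic $H^\infty(S_\omega)$-calculus for every $\omega$, but a bounded $H^\infty(S_\omega)$-calculus for no $\omega$.
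\end{thm}

\begin{cor}
Suppose that {\rm PFA} is consistent with {\rm ZFC}, as it is if a supercompact cardinal is. Then the following statement is independent of {\rm ZFC}, and so is its restriction to Hilbert spaces:

An injective sectorial operator $A$ with dense domain and range on a separable Banach space has a bounded $H^\infty(S_\omega)$-calculus, where $\omega>\se(A)$, if and only if it has an algebraic one.
\end{cor}

The closest precedent is Kaplansky's problem on homomorphisms from $\mathrm C(K)$. Under CH, Dales \cite{Dal79} and Esterle \cite{Est78} constructed discontinuous ones. Solovay and Woodin showed that consistently there are none \cite{DW}, and this also follows from PFA \cite{Tod}. The situation for $H^\infty$ differs in two respects. Discontinuous homomorphisms exist in ZFC, so only an asymptotic statement like c) can hold. Moreover, $H^\infty$ is an integral domain, so the orthogonal elements on which the theory of Bade and Curtis \cite{BC} rests are missing.

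\medskip
The paper has two parts. Part 1 proves Theorem \ref{t.pfa}. In Section \ref{s.cut} we recover orthogonality modulo rapidly decreasing functions and test $\Phi$ on vectors of high frequency. Two pathologies must then be excluded. The first is that $\Phi$ may concentrate along an ultrafilter. Section \ref{s.ad} rules this out by adapting Woodin's argument \cite{DW}. The second is that $\Phi$ may rearrange or deform the frequencies in a non-measurable way. Section \ref{s.lift} rules this out by an operator-valued version of the lifting technique of Veli\v ckovi\'c \cite{Vel} and Farah \cite{Far}; see also \cite{DFV}. The liftings are almost linear (Section \ref{s.lin}), and Section \ref{s.proof} identifies them through Cauchy's formula.

Part 2 proves Theorem \ref{t.ch}. It is close in spirit to the constructions of Dales and Esterle. As we have to prescribe the image of the resolvent, we give a direct argument, based on a recent theorem about Hardy fields \cite{ADH} and on Allan's lifting method \cite{All}.

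\subsection*{Notation and Terminology}
For sectorial operators we follow \cite{HaaFC}, and for Baire category \cite{Kec}. We write
\[
r=(1+z)^{-1},\qquad\psi=z(1+z)^{-2},\qquad\rho_\lambda=\lambda(\lambda-z)^{-1},\qquad x=\log|z|.
\]
Bounded operators act on sequences of vectors term by term. A family of infinite sets of integers is \textbf{almost disjoint} if any two members have finite intersection. It is \textbf{tree-like} if $m\in B\cap C$ implies $B\cap[0,m]=C\cap[0,m]$ for all members $B,C$. For real sequences, $u\ll u'$ means $u'-u\to\infty$.

\part{Automatic Boundedness}

\section{Standing Assumptions}

Throughout this part we assume PFA and the hypotheses of Theorem \ref{t.pfa}. Put
\[
\cH=H^\infty(S_\omega),\qquad a=\Phi(r)=(1+A)^{-1}.
\]
For $\lambda\notin\overline{S_\omega}$ the operator $(\lambda-A)a=\Phi((\lambda-z)r)$ is invertible. Hence $\lambda\in\varrho(A)$ and $\Phi(\rho_\lambda)=\lambda R(\lambda,A)$. The operator $\psi(A)=a(1-a)$ is injective with dense range. Finally, $f\mapsto\Phi(f(1/z))$ is an algebraic calculus for $A^{-1}$, so every statement about $\infty$ has a counterpart at $0$.

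We use PFA only through the following known consequences \cite{Bau,DW,Tod}.
\begin{enumerate}
\item[(S1)] Martin's Axiom for $\aleph_1$ dense sets.
\item[(S2)] The Open Colouring Axiom. A graph with open edge set on a separable metrizable space either has an uncountable clique, or its vertex set is a countable union of sets containing no edge.
\item[(S3)] Every algebra homomorphism from $\ell^\infty$ into a Banach algebra is continuous.
\item[(S4)] There is no strictly increasing map from $\{0,1\}^{\omega_1}$, ordered lexicographically, into $\N^\N$, ordered by eventual strict domination.
\end{enumerate}
The two applications of (S1) are collected in the appendix.

\section{Cut-Off Functions and Test Sequences}\label{s.cut}

Let $\cT=\bigcap_nr^n\cH$ be the ideal of functions that decrease rapidly at $\infty$. For an interval $I\subseteq\R$ put
\[
e_I(z)=\pi^{-1/2}\int_I\exp\bigl(-(\log z-s)^2\bigr)\,ds .
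\]
Then $e_\R=1$ and $|e_I(z)|\le C\exp(-\dist(x,I)^2/2)$. For $m\ge1$ let
\[
I_m=[2^m,2^{m+1}),\qquad\tilde I_m=[2^{m-1},2^{m+2}),\qquad e_m=e_{I_m},\qquad e_B=\sum_{m\in B}e_m .
\]
Note that $1-\sum_{m\geq1}e_m\in\cT$.

Fix a residue class $M$ of the positive integers modulo $3$. The intervals $\tilde I_m$, $m\in M$, are disjoint. For a bounded sequence $g=(g_m)_{m\in M}$ in $\cH$ and a scalar sequence $c=(c_m)_{m\in M}$ define
\[
\Lambda(g)=\sum_{m\in M}g_me_m\in\cH,\qquad\tilde c=\sum_{m\in M}c_me_{\tilde I_m}.
\]
If $c$ is bounded, then $\tilde c\in\cH$. If $c_m=O(2^m)$, then $r\tilde c\in\cH$.

\begin{lem}\label{l.cut}
Let $g$ be a bounded sequence in $\cH$.
\begin{enumerate}
\item[a)] If $c_m=O(2^m)$ and $cg$ is bounded, then $\tilde c\,\Lambda(g)-\Lambda(cg)\in\cT$.
\item[b)] If $|g_m(z)|\le C\exp(-4^m)$ whenever $x\in\tilde I_m$, then $\Lambda(g)\in\cT$.
\end{enumerate}
\end{lem}

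\begin{proof}
Let $d_1=\dist(x,I_m)$ and $d_2=\dist(x,\R\setminus\tilde I_m)$. Then $d_1+d_2\ge\frac18\max(2^m,x)$. The function in a) equals $\sum_mg_me_m(\tilde c-c_m)$, and its $m$-th term is at most
\[
C\max(2^m,x)\exp\bigl(-(d_1^2+d_2^2)/2\bigr).
\]
In b), the $m$-th term is at most $C\exp(-4^m)$ if $x\in\tilde I_m$. Otherwise it is at most $C\exp(-d_1^2/2)$, and $d_2=0$. In both cases the sum is $O(\exp(-\varepsilon\max(x,0)^2))$ for some $\varepsilon>0$.
\end{proof}

Given numbers $1\le t_k\to\infty$, we put
\[
\|v\|_N=\sup_kt_k^N\|v_k\|\in[0,\infty]\qquad(v\in X^\N).
\]
We write $v\equiv v'$ if $\|v-v'\|_N<\infty$ for all $N$. A bounded sequence $y$ in $X$, together with $(t_k)$ and a norm-bounded sequence $(a_k)$ in $\Phi(\cH)$, is a \textbf{test sequence} if the following hold.
\begin{enumerate}
\item[(T1)] For each $N$ there is $n$ with $\|a^ny\|_N<\infty$.
\item[(T2)] For each $N$ there are $L$ and $Q_k\in\Phi(\cH)$ with $\|Q_k\|=O(t_k^L)$ and $y_k-Q_kay_k=O(t_k^{-N})$.
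\item[(T3)] $(a_ky_k)_k\equiv ay$.
\end{enumerate}
We fix a test sequence until the end of Section \ref{s.lin}. By (T1), $\Phi(h)y\equiv0$ for every $h\in\cT$. Define
\[
\Theta(g)=\Phi(\Lambda(g))y,\qquad P(c)=\Phi(\tilde c)\quad(c\in\ell^\infty(M)),\qquad P_B=P(\mathbf 1_B).
\]
The map $\Theta$ is linear and takes values in the bounded sequences. By Lemma \ref{l.cut} and (T3),
\begin{equation}\label{e.theta}
P(c)\Theta(g)\equiv\Theta(cg),\qquad\Theta(rg)\equiv(a_k\Theta(g)_k)_k ,
\end{equation}
and $\Theta(g)\equiv0$ if $g$ has finite support.

Fix $\sigma\in(\omega,\pi)$, and let $\cG=H^\infty(S_\sigma)$, with closed unit ball $\cG_1$. By Montel's theorem there are finite sets $K_m\subseteq\cG_1$ and maps $\pi_m:\cG_1\to K_m$ with $\pi_m0=0$ and
\[
|g(z)-(\pi_mg)(z)|\le\exp(-4^m)\qquad(g\in\cG_1,\ z\in S_\omega,\ x\in\tilde I_m).
\]
Hence
\begin{equation}\label{e.round}
\Theta\bigl((\pi_mg_m)_m\bigr)\equiv\Theta(g)\qquad(g\in\cG_1^M).
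\end{equation}
For $B\subseteq M$ let $K_B$ be the compact space $\prod_{m\in B}K_m$. Its elements are extended by $0$ to all of $M$.

\section{Almost Disjoint Families}\label{s.ad}

Let $T\in\BL(X)$ commute with $\Phi(\cH)$, and put $v(c)=T\Theta(c)$ for $c\in\ell^\infty(M)$. Since $P(c')v(c)\equiv v(c'c)$, the set
\[
\cJ=\{B\subseteq M:\Phi(e_B)Ty\equiv0\}
\]
is an ideal containing the finite sets. Also, $v(c)\equiv0$ whenever the support of $c$ lies in $\cJ$.

\begin{prop}\label{p.ad}
Every $C\subseteq M$ with $C\notin\cJ$ contains an uncountable almost disjoint family of sets that are not in $\cJ$.
\end{prop}

\begin{proof}
Suppose not. We shall contradict (S4). There is $N$ such that $\|v(\mathbf 1_C)_k\|\ge t_k^{-N}$ for infinitely many $k$, and we restrict $k$ to these values. By (T2), there is $N'$ with $\|av(\mathbf 1_C)_k\|\ge t_k^{-N'}$ for large $k$.

\smallskip\noindent
\emph{Step 1.} Let $U$ be the set of integer sequences $(u_m)_{m\in C}$ with $0\le u_m\le m$. For $u\in U$ extend $2^{\pm u}$ by $0$ outside $C$. Lemma \ref{l.cut}.a) gives
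\[
\Phi\bigl(r\widetilde{2^u}\bigr)v(2^{-u})\equiv av(\mathbf 1_C).
\]
Hence $\nu_k(u):=\|v(2^{-u})_k\|\ge c_ut_k^{-N'}$ for large $k$, with $c_u>0$. Let $\beta(u)_k$ be the integer part of $\log^+(1/\nu_k(u))$, and $0$ if $\nu_k(u)=0$. We claim:
\begin{equation}\label{e.beta}
\text{if $u\ll u'$ on $C\setminus B$ for some $B\in\cJ$, then $\beta(u)\ll\beta(u')$.}
\end{equation}
For $c\in\ell^\infty(M)$ let $w(c)$ be the class of $(v(c2^{-u})_k/\nu_k(u))_k$ in $\ell^\infty(X)/c_0(X)$. The lower bound for $\nu_k(u)$ shows that these sequences are bounded and that $P(c')w(c)=w(c'c)$. So $P$ induces an algebra homomorphism from $\ell^\infty(M)$ into the bounded operators on the closure of the space of all $w(c)$.

This homomorphism annihilates the finitely supported sequences. By (S3) it annihilates $c_0(M)$. Taking $c=2^{u-u'}\mathbf 1_{C\setminus B}$ we get $w(c)=0$. As $v(c2^{-u})\equiv v(2^{-u'})$, this means $\nu_k(u')/\nu_k(u)\to0$. Since $\nu(u)$ is bounded, \eqref{e.beta} follows.

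\smallskip\noindent
\emph{Step 2.} For $s\in\{0,1\}^{<\omega_1}$ choose $p_s\ll q_s$ in $U$ such that
\[
q_{s0}\ll p_{s1},\qquad p_s\ll p_{s'}\ll q_{s'}\ll q_s\quad\text{if $s'$ properly extends $s$}.
\]
At successor stages one subdivides the intervals $[p_s(m),q_s(m)]$. At a limit stage one has cofinal sequences $p^1\ll p^2\ll\dots\ll q^2\ll q^1$, and one takes $p^{j(m)}(m)$ and $q^{j(m)}(m)$ with $j(m)\to\infty$ sufficiently slowly.

\smallskip\noindent
\emph{Step 3.} Fix $\xi\in\{0,1\}^{\omega_1}$, and let $J_\alpha(m)=[p_{\xi|\alpha}(m),q_{\xi|\alpha}(m)]$. By Lemma \ref{l.two} there are $u^0,u^1\in U$ such that, for each $\alpha$ and almost all $m$, one of $u^0_m,u^1_m$ lies in $J_\alpha(m)$. The sets
\[
C_\alpha=\{m\in C:u^0_m\in J_\alpha(m)\}
\]
decrease modulo finite sets.

There is $\alpha$ with $C_\alpha\setminus C_{\alpha'}\in\cJ$ for all $\alpha'>\alpha$. Otherwise the successive differences along a suitable $\omega_1$-sequence would form an almost disjoint family of the kind we have excluded. Let $u_\xi$ be $u^0$ on $C_\alpha$ and $u^1$ elsewhere. Then for every $\alpha'<\omega_1$ we have $u_\xi(m)\in J_{\alpha'}(m)$ outside a set in $\cJ$.

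If $\xi$ extends $s0$ and $\xi'$ extends $s1$, it follows that $u_\xi\ll u_{\xi'}$ outside a set in $\cJ$. By \eqref{e.beta}, the map $\xi\mapsto\beta(u_\xi)$ is strictly increasing, contrary to (S4).
\end{proof}

\section{Continuous Liftings}\label{s.lift}

In this section $N$ is fixed, and $v\sim v'$ means $\|v-v'\|_N<\infty$. This is a Borel equivalence relation on the Polish space $X^\N$, and bounded operators respect it. A \textbf{continuous $N$-lifting} on $B\subseteq M$ is a continuous map $\theta:K_B\to X^\N$ with $\theta(g)\sim\Theta(g)$ for all $g$.

We call $B$ \textbf{countably $N$-liftable} if there are Borel maps $\theta^n:K_B\to X^\N$, $n\ge0$, and a comeager set $G\subseteq K_B$ such that each $g\in G$ satisfies $\theta^n(g)\sim\Theta(g)$ for some $n$.

\begin{lem}\label{l.oca}
All but countably many members of a tree-like family $\cA$ of infinite subsets of $M$ are countably $N$-liftable.
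\end{lem}

\begin{proof}
Splitting $\cA$ into countably many parts, we may assume that the operators $P_B$, $B\in\cA$, lie in a ball of $\BL(X)$. Since $X$ is separable, the strong topology on this ball is given by a separable metric $d$. Give
\[
V=\{(B,g):B\in\cA,\ g\in K_B\}
\]
the separable metrizable topology induced by the map $(B,g)\mapsto(\mathbf 1_B,g,P_B,\Theta(g))$.

Call $(B,g)$ and $(C,h)$ \emph{coherent} if $B\ne C$ and $g=h$ on $B\cap C$. This is an open condition, because $B\cap C$ lies below the first point where $B$ and $C$ differ. Join them by an edge if they are coherent and
\[
\|P_C\Theta(g)-P_B\Theta(h)\|_N>1 .
\]
The set of edges is open.

There is no uncountable clique. Indeed, the members of a clique can be glued to one $F\in K_M$ with $F\mathbf 1_B=g$ for each member $(B,g)$. By \eqref{e.theta}, the error $\varepsilon_{B}=\Theta(g)-P_B\Theta(F)$ lies in the separable Banach space
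\[
Z=\{v\in X^\N:t_k^N\|v_k\|\to0\}.
\]
If the clique is uncountable, it contains $(B,g)$ and members $(C_j,h_j)\ne(B,g)$ with $P_{C_j}\to P_B$ strongly and $\varepsilon_{C_j}\to\varepsilon_B$ in $Z$. As the operators commute,
\[
P_{C_j}\Theta(g)-P_B\Theta(h_j)=P_{C_j}\varepsilon_B-P_B\varepsilon_{C_j}\to0\quad\text{in }Z,
\]
a contradiction.

By (S2), $V=\bigcup_nV_n$ where no $V_n$ contains an edge. Choose and enumerate countable dense sets $D_n\subseteq V_n$. Let $B\in\cA$ occur in none of them. Put
\[
D_{n,j}=\{(C,h)\in D_n:d(P_C,P_B)<1/j\},
\]
and let $G_{n,j}$ be the open set of all $g\in K_B$ such that $(B,g)$ is coherent with a member of $D_{n,j}$.

If $(B,g)\in V_n$, then $g\in\overline{G_{n,j}}$. To see this, take $(C,h)\in D_{n,j}$ agreeing with $(B,g)$ on a long initial segment, and replace $g$ by $h$ on $B\cap C$. Let $G$ be the complement of the union of the boundaries of all $G_{n,j}$. It is comeager.

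Let $g\in G$ and $(B,g)\in V_n$. For each $j$ there is a first $(C_j,h_j)\in D_{n,j}$ that is coherent with $(B,g)$. These two vertices are not joined by an edge, and $P_{C_j}\to P_B$ strongly. Hence
\[
\limsup_j\|P_B\Theta(h_j)_k-P_B\Theta(g)_k\|\le t_k^{-N}\qquad(k\in\N).
\]
Let $\theta^n(g)_k$ be the first term of $(P_B\Theta(h_j)_k)_j$ that is within $3t_k^{-N}$ of all later terms. This rule, with the value $0$ wherever it does not apply, defines a Borel map on $K_B$. For $g$ as above, $\theta^n(g)\sim P_B\Theta(g)\equiv\Theta(g)$.
\end{proof}

\begin{lem}\label{l.cont}
Let $E$ be countably $N$-liftable, and let $B_0,B_1,\dots$ be disjoint infinite subsets of $E$. Then some $B_i$ has a continuous $N$-lifting.
\end{lem}

\begin{proof}
Liftings restrict to subsets, so we may assume $E=\bigcup_iB_i$. We first show:
\begin{enumerate}
\item[$(*)$] For some $i$ there is a Borel map $\theta:K_{B_i}\to X^\N$ such that $\theta(g)\sim\Theta(g)$ for comeager many $g$ in some non-empty open set.
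\end{enumerate}
Assume that $(*)$ fails. We construct points $g_i\in K_{B_i}$ and non-meager $G_\delta$-sets $W_i\subseteq\prod_{j\ge i}K_{B_j}$, starting with $W_0\subseteq G$.

The set $W_i$ is comeager in a product $U\times V$ of non-empty open sets, where $U\subseteq K_{B_i}$. Put
\[
\eta(g,w)=P_{B_i}\theta^i(g_0,\dots,g_{i-1},g,w).
\]
For comeager many $g\in U$, the section of $W_i$ at $g$ is comeager in $V$. Suppose that each such $g$ satisfies $\eta(g,w)\sim\Theta(g)$ for comeager many $w\in V$. Then the Borel condition $\eta(g,w)\sim\eta(g,w')$ holds on a comeager subset of $U\times V\times V$. By the Kuratowski--Ulam theorem, $\eta(\cdot,w_0)$ then satisfies $(*)$ for some $w_0$.

Consequently there are $g_i$ and a non-meager $G_\delta$-set $W_{i+1}$ with $\{g_i\}\times W_{i+1}\subseteq W_i$ and
\begin{equation}\label{e.bad}
\eta(g_i,w)\not\sim\Theta(g_i)\qquad(w\in W_{i+1}).
\end{equation}
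Write $W_j=\bigcap_lO_{j,l}$ with open sets $O_{j,l}$. Intersecting $W_{i+1}$ with a suitable clopen set, we also arrange that $\{(g_j,\dots,g_i)\}\times\overline{W_{i+1}}\subseteq O_{j,l}$ for $j,l\le i$.

Then $(g_j,g_{j+1},\dots)\in W_j$ for every $j$. In particular $g=(g_0,g_1,\dots)\in G$, so $\theta^i(g)\sim\Theta(g)$ for some $i$. Applying $P_{B_i}$ contradicts \eqref{e.bad}. This proves $(*)$.

Write $B=B_i$. Changing finitely many coordinates does not affect the class of $\Theta(g)$. So we may assume that $\theta\sim\Theta$ on a dense $G_\delta$-set $G'\subseteq K_B$, and that $\theta|_{G'}$ is continuous. As the sets $K_m$ are finite, there are $s\in K_B$ and a partition of $B$ into consecutive finite blocks such that $G'$ contains every $g$ that agrees with $s$ on infinitely many blocks. Let $B'$ and $B''$ be the unions of the even and of the odd blocks. Then
\[
g\mapsto\theta(g\mathbf 1_{B'}+s\mathbf 1_{B''})+\theta(s\mathbf 1_{B'}+g\mathbf 1_{B''})-\Theta(s)
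\]
is a continuous $N$-lifting.
\end{proof}

\section{Almost Linear Maps}\label{s.lin}

The constants hidden in the relation $\equiv$ depend on the functions involved in an uncontrolled way. A continuous lifting lets us make them uniform.

\begin{lem}\label{l.lin}
Let $B$ have a continuous $N$-lifting. Then there are maps $\vartheta_k:\cG\to X$ and a constant $C$ such that, for all $g,h\in\cG$, $\lambda\in\C$ and $k\in\N$,
\begin{align}
\|\vartheta_k(g)\|&\le C\|g\|,\label{e.v1}\\
\|\vartheta_k(\lambda g+h)-\lambda\vartheta_k(g)-\vartheta_k(h)\|&\le Ct_k^{-N}(|\lambda|\,\|g\|+\|h\|),\label{e.v2}\\
\|\vartheta_k(rg)-a_k\vartheta_k(g)\|&\le Ct_k^{-N}\|g\| .\label{e.v3}
\end{align}
Moreover, for each fixed $g\in\cG$,
\begin{equation}\label{e.v4}
\vartheta_k(g)-\Phi(ge_B)y_k=O(t_k^{-N}).
\end{equation}
\end{lem}

\begin{proof}
Let $\theta$ be the lifting and $\delta=(1+\|r\|_\cG)^{-1}\le\frac12$. For $v\in X^\N$ write $\mathbf av=(a_kv_k)_k$. Let $R_m$ be the finite set of all tuples
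\[
\bigl(\pi_mg,\ \pi_mh,\ \pi_m(g+h),\ \pi_m(g+ih),\ \pi_m(g+rh)\bigr)\qquad(g,h\in\delta\cG_1).
\]
For $p=(p^1,\dots,p^5)\in\prod_{m\in B}R_m$ consider
\begin{multline*}
\|\theta(p^1)\|_0+\|\theta(p^3)-\theta(p^1)-\theta(p^2)\|_N\\
+\|\theta(p^4)-\theta(p^1)-i\theta(p^2)\|_N+\|\theta(p^5)-\theta(p^1)-\mathbf a\theta(p^2)\|_N .
\end{multline*}
This function is lower semicontinuous, and it is finite by \eqref{e.theta} and \eqref{e.round}. By Baire's theorem it is bounded on the set of all $p$ with a certain initial segment $(s^1,\dots,s^5)$.

For $g\in\cG_1$ let $\theta_j(g)$ be the value of $\theta$ at the sequence that starts with $s^j$ and continues with $(\pi_mg)_m$. Write $\approx$ for equality up to an error that is uniformly bounded in $\|\cdot\|_N$. For $g,h\in\delta\cG_1$ we have
\begin{gather*}
\theta_3(g+h)\approx\theta_1(g)+\theta_2(h),\qquad\theta_4(g+ih)\approx\theta_1(g)+i\theta_2(h),\\
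\theta_5(g+rh)\approx\theta_1(g)+\mathbf a\theta_2(h).
\end{gather*}
Also $\theta_j(0)\approx0$. Setting first $h=0$ and then $g=0$ shows that $\theta_j\approx\theta_1$ on $\delta\cG_1$ for all $j$. Hence, for $g,h\in\delta^2\cG_1$,
\[
\theta_1(g+h)\approx\theta_1(g)+\theta_1(h),\qquad\theta_1(ih)\approx i\theta_1(h),\qquad\theta_1(rh)\approx\mathbf a\theta_1(h),
\]
and $\|\theta_1(g)\|_0$ is uniformly bounded.

For $0\le s\le1$ put $\eta(s)=\theta_1(sg)-s\theta_1(g)$. Then $2\eta(s)\approx\eta(2s)$ if $s\le\frac12$, and $2\eta(s)\approx\eta(2s-1)$ if $s>\frac12$. Taking the supremum over $s$ in each coordinate gives $\eta(s)\approx0$. It follows that $\theta_1(\lambda g)\approx\lambda\theta_1(g)$ for $|\lambda|\le1$.

Now define $\vartheta(0)=0$ and $\vartheta(g)=\delta^{-2}\|g\|\,\theta_1(\delta^2g/\|g\|)$. Whenever $\|g\|\le L$, this differs from $\delta^{-2}L\,\theta_1(\delta^2g/L)$ by $O(L)$ in $\|\cdot\|_N$. This yields \eqref{e.v1}--\eqref{e.v3}. Finally, \eqref{e.v4} follows from \eqref{e.round}.
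\end{proof}

The next result is all that we need from Sections \ref{s.cut}--\ref{s.lin}.

\begin{thm}\label{t.key}
Let $y$ be a test sequence, and let $T\in\BL(X)$ commute with $\Phi(\cH)$. Suppose that $Ty\not\equiv0$. Then there is $N_0$ with the following property. For every $N$ there are a set $B$ and maps $\vartheta_k$ satisfying \eqref{e.v1}--\eqref{e.v4} such that
\[
\|\Phi(e_B)Ty\|_{N_0}=\infty .
\]
\end{thm}

\begin{proof}
Since $1-\sum_me_m\in\cT$, we can choose the residue class $M$ so that $M\notin\cJ$. Proposition \ref{p.ad} gives an uncountable almost disjoint family outside $\cJ$. By Lemma \ref{l.tree} and because $\cJ$ is an ideal, we may take it to be tree-like. By Lemma \ref{l.oca}, one of its members $E$ is countably $N$-liftable for every $N$.

Apply Proposition \ref{p.ad} again, now to $E$. We obtain one $N_0$ and infinitely many almost disjoint sets $B_i\subseteq E$ with $\|\Phi(e_{B_i})Ty\|_{N_0}=\infty$. Removing finite sets makes them disjoint. Now use Lemmas \ref{l.cont} and \ref{l.lin}.
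\end{proof}

\section{Comparison with the Sectorial Calculus}\label{s.proof}

\subsection{Growth of the Resolvent}

\begin{lem}\label{l.poly}
For each $\phi\in(\omega,\pi)$ there are $C$ and $p\in\N$ with
\[
\|\lambda R(\lambda,A)\|\le C\max(|\lambda|,|\lambda|^{-1})^p\qquad(|\arg\lambda|\ge\phi).
\]
\end{lem}

\begin{proof}
By symmetry it suffices to consider $\lambda\to\infty$. Take $\sigma\in(\omega,\phi)$. If the estimate fails, there are $\lambda_k$ with $|\arg\lambda_k|\ge\phi$ and $2\le t_k:=|\lambda_k|\to\infty$, and unit vectors $y_k$ with $((\lambda_k-A)y_k)_k\equiv0$. Then $y$ is a test sequence, with the scalars $a_k=(1+\lambda_k)^{-1}$ and $Q_k=1+\lambda_k$.

Apply Theorem \ref{t.key} with $T=I$ and $N=N_0+1$. The functions
\[
g_k=\frac1{r-a_k}=\frac{(1+\lambda_k)(1+z)}{\lambda_k-z}
\]
have norm $O(t_k)$ in $\cG$, and $1=rg_k-a_kg_k$. By \eqref{e.v2} and \eqref{e.v3}, $\vartheta_k(1)=O(t_k^{-N_0})$. By \eqref{e.v4}, $\|\Phi(e_B)y\|_{N_0}<\infty$, a contradiction.
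\end{proof}

\subsection{Larger Sectors}

Fix $\omega<\sigma<\phi<\omega'<\pi$. Take $p$ from Lemma \ref{l.poly} for the angle $\sigma$, and put $q=2p+1$. For $h\in\psi^qH^\infty(S_{\omega'})$ define
\begin{equation}\label{e.cauchy}
h(A)=\frac1{2\pi i}\int_{\partial S_\phi}h(\lambda)\,\rho_\lambda(A)\,\frac{d\lambda}\lambda .
\end{equation}
The integral converges absolutely, and $h(A)$ commutes with $\Phi(\cH)$. The usual arguments with the resolvent identity show that this definition is multiplicative and compatible with the rational calculus.

Let $\chi_t(z)=\exp(-(\log(z/t))^2)$ for $t>0$. If $|h|\le|z|^j|\psi|^{-l}$ on $S_{\omega'}$, where $j\in\mathbb Z$ and $l\geq0$, then \eqref{e.cauchy} gives
\begin{equation}\label{e.chi}
\|(h\chi_t)(A)\|\le C_{j,l}\,t^{j+l+p}\qquad(t\ge1).
\end{equation}

\begin{prop}\label{p.delta}
Let $f\in H^\infty(S_{\omega'})$ and $\Delta_t=\Phi(f)\chi_t(A)-(f\chi_t)(A)$. Then $\|\Delta_t\|=O(\min(t,1/t)^n)$ for every $n$.
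\end{prop}

\begin{proof}
Since $\chi_t(1/z)=\chi_{1/t}(z)$, it suffices to consider $t\to\infty$. Take any $1\le t_k\to\infty$ and unit vectors $x_k$, and put
\[
y_k=t_k^{-p-q}(\psi^{-q}\chi_{t_k})(A)x_k,\qquad a_k=a .
\]
By \eqref{e.chi}, $y$ is bounded and $a^ny_k=O(t_k^{-n})$. For (T2) take $Q_k=s(1+A)(s+A)^{-1}$ with $s=t_k^{N+1}$. Its norm is $O(s^{p+1})$, and $1-Q_ka$ corresponds to the function $z/(s+z)=O(|z|/s)$. So $y$ is a test sequence.

Let $h=\psi^qf$ and $T=\Phi(h)-h(A)$. Then $Ty_k=t_k^{-p-q}\Delta_{t_k}x_k$, so we have to show that $Ty\equiv0$. Suppose not, and apply Theorem \ref{t.key} with $N=(p+3)N_0$. Fix $k$, and write $\vartheta=\vartheta_k$, $\varepsilon=t_k^{-N}$ and $R=t_k^{N_0}$. All constants below are independent of $k$.

Parametrize $\partial S_\phi$ by $\lambda=e^{s\pm i\phi}$. The integrand in \eqref{e.cauchy} and its derivative in $s$ are $O(e^{-|s|})$ in $\BL(X)$. The same holds in $\cG$ for the integrand of Cauchy's formula, in which $\rho_\lambda$ replaces $\rho_\lambda(A)$. Take Riemann sums of mesh at most $1/R$ over $|s|\le\log R$. We obtain $O(R^2)$ points $\lambda_j$ with $1/R\le|\lambda_j|\le R$, and coefficients with $\sum_j|c_j|\le C$, such that
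\[
\Bigl\|h-\sum_jc_j\rho_{\lambda_j}\Bigr\|_\cG+\Bigl\|h(A)-\sum_jc_j\rho_{\lambda_j}(A)\Bigr\|\le\frac CR .
\]
For $\lambda=\lambda_j$ we have $((\lambda+1)r-1)\rho_\lambda=\lambda r$. By \eqref{e.v2} and \eqref{e.v3},
\[
\bigl\|((\lambda+1)a-1)\bigl(\vartheta(\rho_\lambda)-\rho_\lambda(A)\vartheta(1)\bigr)\bigr\|\le CR\varepsilon .
\]
The inverse of $(\lambda+1)a-1$ is $(\lambda+1)R(\lambda,A)-1$, which has norm at most $CR^{p+1}$. Summing over $j$ and using \eqref{e.v1} and \eqref{e.v2}, we find
\[
\|\vartheta(h)-h(A)\vartheta(1)\|\le C(R^{p+2}\varepsilon+R^{-1})=2Ct_k^{-N_0}.
\]
Since $\Phi(e_B)Ty=\Phi(he_B)y-h(A)\Phi(e_B)y$, formula \eqref{e.v4} gives $\|\Phi(e_B)Ty\|_{N_0}<\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pfa} for $\omega'>\omega$]
Let $c^{-1}=\int_0^\infty\chi_t^2\,dt/t$, which is a constant function. By Proposition \ref{p.delta}, and by \eqref{e.chi} and its counterpart at $0$, the integral
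\[
\Delta(f)=c\int_0^\infty\chi_t(A)\Delta_t\,\frac{dt}t
\]
converges absolutely. So does the integral with $\psi^{-n}\chi_t$ in place of $\chi_t$. Hence $\Delta(f)\in\psi(A)^n\BL(X)$ for every $n$. By Fubini's theorem, $\Psi(f):=\Phi(f)-\Delta(f)$ satisfies
\[
\Psi(f)\psi(A)^q=(f\psi^q)(A).
\]
The right-hand side is continuous in $f$, and $\psi(A)^q$ has dense range. By the closed graph theorem, $\Psi:H^\infty(S_{\omega'})\to\BL(X)$ is bounded.

Since $\Psi(\rho_\lambda)=\lambda R(\lambda,A)$ for $|\arg\lambda|>\omega'$, and $\omega'>\omega$ is arbitrary, a) follows. The last display now says that $\Psi(f)=f(A)$ in the sectorial calculus. This proves b) and c) for $\omega'>\omega$.
\end{proof}

\subsection{The Original Sector}

Now let $\se(A)<\phi_0<\omega<\omega'$. We reduce to the previous case by a division lemma.

\begin{lem}\label{l.div}
Let $f\in\cH$ and $n\in\N$. Then there are $j\geq1$, $g_0,g_1\in H^\infty(S_{\omega'})$ and $h\in\cH$ such that
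\[
\psi^jf=g_0+g_1h,\qquad|g_1|\le C|\psi|^{j+n+1}\ \text{ on }S_{\phi_0}.
\]
\end{lem}

\begin{proof}
We use the variable $\zeta=\log z=x+i\tau$, in which $|\psi|$ is comparable to $e^{-|x|}$. Choose $L$ with $L(\omega-\phi_0)\ge n+2$ and $L\omega^2\notin\pi\mathbb Z$. The function $G=\sin(L\zeta^2)$ satisfies $|G|\le e^{2L|x\tau|}$. Choose $(\phi_0+\omega)/2<\phi_1<\phi_2<\omega$ such that $G$ has no zeros with $\phi_1\le|\tau|\le\omega$. In that region $|G|\ge ce^{2L\phi_1|x|}$. For $\nu=1,2$ put
\[
F_\nu(\zeta)=\frac1{2\pi i}\int_{\partial\{|\operatorname{Im}\lambda|<\phi_\nu\}}\frac{f(\lambda)}{G(\lambda)}\,\frac{e^{-(\lambda-\zeta)^2}}{\lambda-\zeta}\,d\lambda .
\]
We have $F_2-F_1=f/G$ for $\phi_1<|\tau|<\phi_2$. Hence $F_2$ on $|\tau|<\phi_2$ and $f/G+F_1$ on $\phi_1<|\tau|<\omega$ define one holomorphic function $h_0$. Using each formula away from its contour, we get $|h_0|\le Ce^{-2L\phi_1|x|}$ for $|\tau|<\omega$.

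The function $f_0=f-Gh_0$ equals $-GF_1$ for $|\tau|>\phi_1$. So it is entire and grows at most exponentially on horizontal strips. Choose an integer $l$ with $2L\phi_0+n+1\le l\le2L\phi_1$. For large $j$, the functions $g_0=\psi^jf_0$, $g_1=\psi^{j+l}G$ and $h=\psi^{-l}h_0$ have the required properties.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.pfa}]
With the notation of Lemma \ref{l.div},
\begin{multline*}
\psi(A)^j\Phi(f)-(\psi^jf)(A)=\bigl(\Phi(g_0)-g_0(A)\bigr)+\bigl(\Phi(g_1)-g_1(A)\bigr)\Phi(h)\\
+g_1(A)\Phi(h)-(g_1h)(A).
\end{multline*}
All four terms lie in $\psi(A)^{j+n}\BL(X)$. For the first two this is the case $\omega'>\omega$, and for the last two it follows from the decay of $g_1$ on $S_{\phi_0}$. Cancelling $\psi(A)^j$, we see that $f(A)$ is bounded and that $\Phi(f)-f(A)\in\psi(A)^n\BL(X)$. The closed graph theorem completes the proof.
\end{proof}

\part{A Counterexample}

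\section{Hardy Fields and Operator Logarithms}

A \textbf{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. It is ordered by eventual comparison. Fix a maximal Hardy field $H$. It is real closed and contains $\R(x)$, where $x$ now denotes the identity germ \cite{Ros}. We use the following theorem of Aschenbrenner, van den Dries and van der Hoeven \cite[Theorem A]{ADH}: \emph{if $U<V$ are countable subsets of $H$, then $U<h<V$ for some $h\in H$.}

Let $\mathcal O$ be the algebra of bounded germs in $H[i]$. The next lemma is a variant of a classical embedding argument; compare \cite{Est77}.

\begin{lem}\label{l.emb}
Assume {\rm CH}. There is a unital algebra homomorphism $\ell^\infty\to\mathcal O$ that maps $((1+n)^{-1})_n$ to $(1+x)^{-1}$.
\end{lem}

\begin{proof}
Let ${}^*\R$ be the ultrapower of $\R$ by a free ultrafilter on $\N$. It suffices to embed this ordered field into $H$ over $\R$, sending the class of $(n)_n$ to $x$. By CH we can do so in $\omega_1$ steps. Each step adjoins one element to a real closed subfield $F$ of countable transcendence degree over $\R$ and passes to the real closure. By the quoted theorem, such a step is possible if $F$ contains no strictly monotone $\omega_1$-sequence.

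Suppose that $(u_\alpha)$ is such a sequence. The natural valuation $\mathrm v$ of $F$ has a countable value group, and $\mathrm v(u_\beta-u_\alpha)$ is monotone in each index. So there is $c\in F$ such that $\mathrm v(u_\beta-u_\alpha)=\mathrm v(c)$ for all large $\alpha$ and all $\beta$ beyond a bound depending on $\alpha$. Fix a large $\alpha_0$. The standard parts of $(u_\beta-u_{\alpha_0})/c$ form a monotone $\omega_1$-sequence of reals, so they are eventually constant. Then $\mathrm v(u_\beta-u_\alpha)>\mathrm v(c)$ for all large $\alpha<\beta$, a contradiction.
\end{proof}

The following result does not need CH.

\begin{thm}\label{t.log}
Let $D$ be a densely defined sectorial operator with empty spectrum on a Banach space $X\ne\{0\}$, and let $A=\log D$. Then $A$ is sectorial of angle $0$ with empty spectrum. Moreover, there is a unital algebra homomorphism $\mathcal O\to\BL(X)$ that maps $(1+x)^{-1}$ to $(1+A)^{-1}$.
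\end{thm}

\begin{proof}
Let $\cB$ be the bicommutant of $D^{-1}$, and put $b=(A+4i)^{-1}$. By Nollau's formula \cite[Section 3.5]{HaaFC}, $b$ is a norm-convergent integral of multiples of the quasinilpotent operators $(t+D)^{-1}$. So $b$ lies in the radical of $\cB$, and $A$ has empty spectrum. Since $-A$ generates the semigroup $(D^{-w})$, which is holomorphic for $\operatorname{Re}w>0$, it follows that $A$ is sectorial of angle $0$.

Put $\mathcal I=\bigcap_nb^n\cB$. As $b$ is injective, $b\mathcal I=\mathcal I$. So $\mathcal I$ is an ideal of $\cB'=\cB[b^{-1}]$. It consists of quasinilpotent operators, and therefore an element of $\cB'$ that is invertible modulo $\mathcal I$ is invertible.

\smallskip\noindent
\emph{Step 1: A calculus modulo $\mathcal I$.}
For $F$ bounded and holomorphic on the strip $|\operatorname{Im}\zeta|<\pi$, write $F(A)=(F\circ\log)(D)$. Let $\mathcal S$ consist of those $F$ that decrease rapidly as $\operatorname{Re}\zeta\to+\infty$. If $F\in\mathcal S$, then the function $\frac z{1+z}(\log z+4i)^nF(\log z)$ has a convergent Cauchy integral for every $n$. Since $D$ is invertible, $F(A)\in\mathcal I$.

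Let $g\in\mathcal O$. Real germs in $H$ are eventually monotone, so $g'$ is integrable at $\infty$. The real and imaginary parts of $xg'$ have limits in $[-\infty,\infty]$, which must therefore be $0$. By induction, $g^{(n)}=O(x^{-n})$ for all $n$. Represent $g$ by a $\mathrm C^1$-function on $\R$ that vanishes on $(-\infty,0]$.

Let $\varphi$ be an entire function whose Fourier transform is in $\mathrm C_c^\infty(\R)$ and equals $1$ near $0$. Put
\[
\hat g(\zeta)=\int_\R\varphi(\zeta-s)g(s)\,ds=\int_\R g'(s)E(\zeta-s)\,ds,\qquad E(\zeta)=\int_0^\infty\varphi(\zeta-s)\,ds .
\]
On every sector $S_\phi$, $\phi<\pi$, the function $E(\log z)-z/(1+z)$ decreases faster than any power of $|\log z|$ at $0$ and $\infty$. So the operators $E(A-s)\in\cB$ are uniformly bounded, and $\hat g(A)=\int g'(s)E(A-s)\,ds\in\cB$.

Convolution with $\varphi$ reproduces polynomials. Hence, by Taylor's formula,
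\[
\hat g(x+i\tau)=\sum_{j<n}g^{(j)}(x)\frac{(i\tau)^j}{j!}+O(x^{-n})\qquad(x\to+\infty,\ |\tau|\le\pi).
\]
Thus $g\mapsto\hat g$ is well defined, unital and multiplicative modulo $\mathcal S$. We obtain a homomorphism $\mathcal O\to\cB/\mathcal I$. It sends $\xi=(x+4i)^{-1}$ to the class of $b$, and it annihilates the prime ideal $\mathfrak p$ of rapidly decreasing germs.

Every element of $\mathcal O\setminus\mathfrak p$ divides a power of $\xi$. So $\Bbbk=(\mathcal O/\mathfrak p)[\xi^{-1}]$ is a field, and we get a unital homomorphism $\iota:\Bbbk\to\cB'/\mathcal I$.

\smallskip\noindent
\emph{Step 2: Lifting.}
We lift $\iota$ to a homomorphism $\Bbbk\to\cB'$ by Zorn's lemma, following \cite{All}. Suppose that the lift is defined on a subfield containing $\C$. Let $\kappa\in\Bbbk$, and let $t\in\cB'$ represent $\iota(\kappa)$.

If $\kappa$ is transcendental over the subfield, every non-zero polynomial in $t$ is invertible, and we may send $\kappa$ to $t$. We begin in this way, sending $\xi$ to $b$.

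If $\kappa$ is algebraic, let $P\in\cB'[Y]$ be the image of its minimal polynomial. Then $P(t)\in\mathcal I$, and $P'(t)$ is invertible. The equation $P(t+u)=0$ takes the form
\[
u=c_0+\sum_{j=2}^dc_ju^j\qquad(c_0\in\mathcal I,\ c_j\in\cB').
\]
It is solved by $u=c_0(1+s)$ if $s=\sum_{j\ge2}d_j(1+s)^j$, where $d_j=c_jc_0^{j-1}\in\mathcal I$. By the implicit function theorem, the scalar equation has a solution given by a power series in $(d_2,\dots,d_d)$ near $0$. This series converges at commuting quasinilpotent elements of $\cB$. So we obtain a root $t+u$ with $u\in\mathcal I$, and we send $\kappa$ to it.

The lift maps $\mathcal O/\mathfrak p$ into $\cB+\mathcal I=\cB$. It maps $\xi$ to $b$, and hence $(1+x)^{-1}$ to $(1+A)^{-1}$.
\end{proof}

\section{An Example on Hilbert Space}

It remains to choose $D$. We use a conditional basis, as in \cite{BaCl}.

\begin{proof}[Proof of Theorem \ref{t.ch}]
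Let $(b_j)_{j\geq1}$ be a normalized conditional Schauder basis of a Hilbert space $H_0$, and put $\lambda_j=\exp(2^j)$. Monotone multipliers are bounded, so $b_j\mapsto e^{-s\lambda_j}b_j$ defines a bounded $C_0$-semigroup on $H_0$. Let $-\partial$ generate the right shift semigroup on $\mathrm L^2(0,1)$.

The tensor product of these semigroups is bounded and nilpotent on $X=H_0\otimes\mathrm L^2(0,1)$. Its negative generator $D$ is therefore sectorial with empty spectrum. Let $A=\log D$. Composing $f\mapsto(f(n))_{n\ge1}$ with the homomorphisms from Lemma \ref{l.emb} and Theorem \ref{t.log}, we obtain an algebraic $H^\infty(S_\omega)$-calculus for $A$, for every $\omega$.

Fix a unit vector $u\in\operatorname{dom}(\partial)$ and put $x_j=b_j\otimes u$. On $b_j\otimes\mathrm L^2(0,1)$ the operator $D$ acts as $\lambda_j+\partial$. Hence
\[
\|(A-2^j)x_j\|=\Bigl\|\int_0^1(\lambda_j+s\partial)^{-1}\partial u\,ds\Bigr\|\le\frac{\|\partial u\|}{\lambda_j}.
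\]
Suppose that $A$ has a bounded $H^\infty(S_\omega)$-calculus. The functions $(f-f(2^j))/(z-2^j)$ have norm at most $C\|f\|_\infty$, so
\[
\|f(A)x_j-f(2^j)x_j\|\le C\|f\|_\infty/\lambda_j .
\]
These errors are summable. Thus $(f(2^j))_j$ is a bounded multiplier of the basis $(b_j)$ for every $f\in H^\infty(S_\omega)$. Since $(2^j)$ is an interpolating sequence for $H^\infty(S_\omega)$, every sequence of signs is such a multiplier. This contradicts the conditionality of the basis.
\end{proof}

\begin{rems}
1) On Hilbert space, an injective sectorial operator has a bounded $H^\infty(S_\omega)$-calculus for some $\omega<\pi/2$ if and only if it is similar to an m-sectorial operator in Kato's sense \cite{LeM}. So under PFA, but not under CH, this similarity is characterized on separable Hilbert spaces by the existence of an algebraic calculus on such a sector.

2) Three points remain open. We do not know whether Theorem \ref{t.pfa} holds on non-separable spaces; separability was used only in Section \ref{s.lift}. We do not know whether b) holds for $\omega'=\omega=\se(A)$. Finally, we have not shown that the conclusion of Theorem \ref{t.pfa} is consistent relative to ZFC alone.
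\end{rems}

\appendix
\section{Two Consequences of Martin's Axiom}

We include the proofs of the two combinatorial facts used in Part 1. The first is of the kind that underlies Woodin's argument \cite{DW}, and the second is due to Veli\v ckovi\'c \cite{Vel}. Both assume (S1).

\begin{lem}\label{l.two}
Let $C\subseteq\N$ be infinite, and let $J_\alpha(m)\subseteq\{0,\dots,m\}$ for $\alpha<\omega_1$ and $m\in C$. Suppose that for every finite $F\subseteq\omega_1$ the set $J_F(m)=\bigcap_{\alpha\in F}J_\alpha(m)$ is non-empty for almost all $m$. Then there are sequences $u^0,u^1$ with $u^i_m\in\{0,\dots,m\}$ such that, for each $\alpha$ and almost all $m$, one of $u^0_m,u^1_m$ lies in $J_\alpha(m)$.
\end{lem}

\begin{proof}
A condition consists of a number $n$, the values of $u^0,u^1$ below $n$, and a finite set $F$ with $J_F(m)\ne\emptyset$ for all $m\ge n$. An extension enlarges these data. For every old $\alpha\in F$ and every new coordinate $m$, one of the two new values must lie in $J_\alpha(m)$.

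Two conditions that differ only in their sets $F$ and $F'$ are compatible. Indeed, choose $n'$ so large that $J_{F\cup F'}(m)\ne\emptyset$ for $m\ge n'$. On $[n,n')$, take $u^0_m\in J_F(m)$ and $u^1_m\in J_{F'}(m)$. So the poset is ccc. The conditions with $\alpha\in F$ form a dense set, and so do those with $n\ge l$. A filter meeting all these sets yields $u^0$ and $u^1$.
\end{proof}

\begin{lem}\label{l.tree}
Every uncountable almost disjoint family $\cA$ has an uncountable subfamily whose members can be partitioned, $B=B^0\cup B^1$, so that the sets $B^0$ form a tree-like family and so do the sets $B^1$.
\end{lem}

\begin{proof}
A condition consists of a number $n$, a finite set $F\subseteq\cA$, and partitions of the traces $B\cap[0,n)$, $B\in F$, into two parts. We require that the traces are distinct, that the members of $F$ are disjoint on $[n,\infty)$, and that for each $i$ the $i$-th parts form a tree-like family. An extension enlarges these data. Every condition has extensions with arbitrarily large $n$.

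Two conditions with the same $n$ and the same partitioned traces are compatible. Indeed, take $n'$ large. On $[n,n')$, assign the points of each $B\in F$ to $B^0$, and the points of each $B\in F'\setminus F$ to $B^1$. So the poset is ccc.

Consider $\aleph_1$ of the conditions given by $n=0$ and $F=\{B\}$. By the ccc and (S1), there is a filter that contains uncountably many of them and has members with arbitrarily large $n$. This filter defines the required partitions.
\end{proof}

\end{document}
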